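\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Knotted nodal sets for the Yamabe equation on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the finite energy solutions of $\Delta Q+Q^5=0$ in $\R^3$, or equivalently the Yamabe equation on the round $S^3$. For every torus knot we construct infinitely many solutions with exactly two nodal domains, whose nodal set is the smooth boundary of a tubular neighbourhood of that knot. Thus Lawson's unknottedness theorem for minimal surfaces has no counterpart for these nodal sets. The solutions are made of one positive bubble and many negative bubbles placed along the knot.
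\end{abstract}

\maketitle

\section{Introduction}

Let $S^3=\{(z,w)\in\C^2:|z|^2+|w|^2=1\}$ carry the round metric. We normalize its Yamabe equation as
\begin{equation}\label{eq}
Lu=u^5\quad\text{in }S^3,\qquad L=-\tfrac43\Delta+1 .
\end{equation}
The solutions are the critical points of
$$
J(u)=\frac12\int_{S^3}\Big(\frac43|\nabla u|^2+u^2\Big)-\frac16\int_{S^3}u^6 .
$$
Stereographic projection, followed by multiplication by $3^{1/4}(1+|y|^2)^{-1/2}$, identifies them with the solutions of
\begin{equation}\label{eqR}
\Delta Q+Q^5=0\quad\text{in }\R^3,\qquad Q\in D^{1,2}(\R^3),
\end{equation}
which are the stationary states of the energy-critical wave equation \cite{DKM}. By \cite{Ob,CGS}, the positive solutions of \eqref{eq} are the constant $1$ and its conformal images, the \emph{bubbles}
\begin{equation}\label{bubble}
U_{\delta,\xi}(x)=\frac{q}{(\delta^2+|x-\xi|^2)^{1/2}},\qquad q=\delta^{1/2}(4+\delta^2)^{1/4},\quad \delta>0,\ \xi\in S^3 .
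\end{equation}
Here $|x-\xi|$ is the distance in $\R^4$. All of them have energy $\beta:=2\pi^2/3$.

No classification of the sign-changing solutions is available. Ding \cite{Di} found infinitely many by variational methods, and Clapp, Pistoia and Weth \cite{CPW} obtained others by equivariant minimization. Fern\'andez and Petean \cite{FP} produced solutions whose nodal set consists of any given number of tori parallel to the Clifford torus; see also \cite{NP}. Del Pino, Musso, Pacard and Pistoia \cite{DMPP1} subtracted from one positive bubble a large number of bubbles placed on a great circle. In dimensions $n\ge4$ they also treated Hopf links of great circles \cite{DMPP2}. Medina and Musso \cite{MM} doubled the circle, and Li and Sun \cite{LS} gave planar versions of this doubling.

Here we are concerned with the shape of the nodal set. This set has recently become a tool: projecting from a nodal point gives a square integrable solution of \eqref{eqR}, and such solutions are the profiles used in \cite{SWY,FMNP} for the three-dimensional Brezis--Nirenberg problem. Moreover, several of the constructions above are modelled on minimal surfaces of $S^3$, and they suggest an analogy between these surfaces and nodal sets. The basic topological restriction on the former is Lawson's theorem \cite{La}: a closed embedded minimal surface of $S^3$ is unknotted, that is, it divides $S^3$ into two handlebodies. This leads to the following question.

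\smallskip
\emph{Let $u$ solve \eqref{eq}, with $0$ as a regular value and with exactly two nodal domains. Must its nodal surface be unknotted?}
\smallskip

We have not seen this question stated in print. The works above do not decide it: in them the level sets are standard tori, or the bubbles lie on round circles, or the nodal set is not identified. For linear equations and for the Allen--Cahn equation, Enciso and Peralta-Salas \cite{EP1,EP2} realize complicated level sets through approximation theorems for linear equations. That method does not apply to \eqref{eq}, which has neither a superposition principle nor small solutions.

We answer the question in the negative. Given integers $a>b\ge1$ and $\rho\in(0,1)$, set
\begin{equation}\label{link}
H=\{(\gamma_1,\gamma_2)\in S^1\times S^1:\gamma_1^b=\gamma_2^a\},\qquad
K_\rho=\{(\gamma_1\sqrt{1-\rho^2},\,\gamma_2\rho):(\gamma_1,\gamma_2)\in H\}.
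\end{equation}
The curve $K_\rho$ is the torus link of type $(a,b)$, and it has $\gcd(a,b)$ components.

\begin{theorem}\label{main}
Let $a>b\ge1$ be integers. There are $k_0$ and $C$ such that, for every integer $k\ge k_0$, equation \eqref{eq} has a smooth solution $u_k$ with the following properties.
\begin{enumerate}
\item[(i)] Zero is a regular value of $u_k$, and $\{u_k\le0\}$ is a closed tubular neighbourhood of $K_{\rho_k}$, where $C^{-1}\le\rho_k\sqrt{\log k}\le C$. In particular $u_k$ has exactly $\gcd(a,b)+1$ nodal domains.
\item[(ii)] There are $ak$ points $\xi_j\in K_{\rho_k}$ such that, uniformly on $S^3$ as $k\to\infty$,
$$
u_k=1-\sum_{j=1}^{ak}U_{\delta_k,\xi_j}+o(1),\qquad \delta_k=\frac{\pi^2+o(1)}{2k^2\log^2k}.
$$
\item[(iii)] $\displaystyle J(u_k)=(ak+1)\beta+\frac{4a\beta+o(1)}{\log k}$.
\end{enumerate}
\end{theorem}

Take $a$ and $b$ coprime, project from a point where $u_k>0$, and reflect if necessary. Since the energy is a conformal invariant, we obtain the following consequence.

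\begin{corollary}
For every torus knot $K\subset\R^3$, problem \eqref{eqR} has infinitely many conformally inequivalent solutions with exactly two nodal domains, whose nodal set is a smooth torus bounding a tubular neighbourhood of a knot isotopic to $K$.
\end{corollary}

If $a>b\ge2$ are coprime, the fundamental group of $\{u_k>0\}$ is the group of a nontrivial knot. It is not free, so this domain is not a handlebody.

Regularity of the nodal set plays the role of embeddedness in Lawson's theorem. Knotted pictures are easy to force without it: an $H$-invariant function which is odd under complex conjugation vanishes on $\{\operatorname{Im}(z^b\bar w^a)=0\}$, but this surface is singular. We also stress that our proof relies on the symmetry of torus links. It does not decide whether every knot type occurs.

The mechanism is as follows. A curve of negative bubbles behaves like a string whose energy is proportional to its length, so at main order it must follow a great circle. The link $K_\rho$ runs $a$ times along the circle $\{w=0\}$, and since $b<a$ its length decreases as $\rho$ grows. The tension therefore drives the strands apart, while their interaction pulls them together. These effects balance when $\rho$ is of order $(\log k)^{-1/2}$. The nodal tubes have thickness of order $1/k$, so they stay disjoint and retain the knot type.

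The ansatz and the reduction with the number of bubbles as parameter come from \cite{DMPP1,DMPP2} and \cite{WY}. The closest earlier work is \cite{MM}, whose two parallel circles correspond to $(a,b)=(2,0)$ and are held apart by the same kind of balance. A similar balance governs the helical vortex filaments of \cite{DDMR}. What is new here is the twisted configuration and the determination of its whole nodal set. The latter requires an expansion of $u_k$ near the knot with an error smaller than $1/\log k$.

Section \ref{blocks} describes the bubbles and their centres. The approximate solution is introduced in Section \ref{approx}, and its energy is computed in Section \ref{energy}. In Section \ref{scheme} we derive Theorem \ref{main} from three propositions, which are proved in Sections \ref{linear}, \ref{nonlinear} and \ref{nodal}. The Appendix contains two elementary computations.

\section{Building blocks: the bubbles and their centres}\label{blocks}

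We fix $a>b\ge1$ and put
$$
\Lambda=\log k,\qquad h=\frac{2\pi}k,\qquad m=ak,\qquad \sigma=1-\frac{b^2}{a^2}>0 .
$$
The integer $k$ is always large. Constants, including those in $O(\cdot)$, depend only on $a$ and $b$, and $o(1)$ is uniform in all other parameters. Integrals and norms are taken on $S^3$ unless another domain is shown.

The inverse of the conformal Laplacian is
\begin{equation}\label{green}
L^{-1}f(x)=\frac3{16\pi}\int\frac{f(y)}{|x-y|}\,dy,\qquad L^{-1}1=1 .
\end{equation}
It preserves positivity, and it is bounded from $L^2$ to $L^\infty$ and from $L^\infty$ to $C^1$.

\begin{lemma}\label{Lbub}
Let $0<\delta\le1$, $U=U_{\delta,\xi}$ and $r=|x-\xi|$. Then
\begin{gather}
0\le \frac qr-U\le\frac{q\delta}{r^2},\qquad
\Big|\delta\partial_\delta U-\frac q{2r}\Big|\le C\frac{q\delta}{r^2},\label{b1}\\
\int U^5=\int U=\frac{16\pi}3q\,(1+O(\delta)),\quad \|U\|_2\le Cq,\quad \int U^4\le Cq^2,\quad L^{-1}(U^4)\le CqU.\label{b2}
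\end{gather}
If $D=|\xi-\xi'|\ge\delta$, then
\begin{equation}\label{b3}
\int U_{\delta,\xi}^5U_{\delta,\xi'}=\frac{16\pi}3\,\frac{q^2}D\,\big(1+O(\delta/D)\big).
\end{equation}
\end{lemma}

We shall use two forms of the nondegeneracy of the bubble. On the sphere, $\ker(L-5)=\ker(\Delta+3)$ consists of the linear functions of $\R^4$. In $\R^3$, let
$$
U_*(y)=\frac{\sqrt2}{(1+|y|^2)^{1/2}},\qquad Y_0=-\tfrac12U_*-y\cdot\nabla U_*,\qquad Y_i=-\partial_{y_i}U_*\quad(i=1,2,3).
$$
By \cite[Lemma A.1]{BE}, the solutions $\psi\in D^{1,2}(\R^3)$ of $-\frac43\Delta\psi=5U_*^4\psi$ are exactly the linear combinations of $Y_0,\dots,Y_3$.

The group $H$ in \eqref{link} acts on $S^3$ by multiplication of the coordinates. Its subgroup $\Gamma=\{\gamma\in H:\gamma_1^k=1\}$ has the $m$ elements
$$
g_{j,l}=\big(e^{ijh},\,e^{i(bjh+2\pi l)/a}\big),\qquad -k/2<j\le k/2,\quad 0\le l<a,
$$
and we write $e=g_{0,0}$. A function is called \emph{symmetric} if it is invariant under $\Gamma$ and under $(z,w)\mapsto(\bar z,\bar w)$. We denote by $\cC$ the space of continuous symmetric functions, with the supremum norm. Since $\Gamma$ fixes no nonzero vector of $\R^4$,
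\begin{equation}\label{orth}
\text{every symmetric function is $L^2$-orthogonal to }\ker(L-5).
\end{equation}
The centres of the bubbles are the points $\xi_g=g\xi\in K_\rho$, $g\in\Gamma$, where $\xi=(\sqrt{1-\rho^2},\rho)$. We set
$$
D_g=|\xi-\xi_g|,\qquad S=S(\rho)=\sum_{g\ne e}\frac1{D_g}.
$$

\begin{lemma}\label{Lorb}
Let $\Lambda^{-1}\le\rho\le\Lambda^{-1/4}$. Then $D_g\ge h/2$ for $g\ne e$, and $D_{g_{j,l}}\ge\rho/C$ for $l\neq0$. Moreover,
\begin{gather}
\#\{g:D_g\le t\}\le \frac{Ct}h,\qquad \sum_{D_g\ge t}\frac1{D_g^2}\le\frac C{ht}\qquad(t\ge h/2),\label{o1}\\
\sum_{0<D_g\le t}\frac1{D_g}\ge\frac2h\log\frac th\qquad(h\le t\le2),\label{o2}\\
\frac h2S=\Lambda+\frac\sigma2\Lambda\rho^2+(a-1)\log\frac1\rho+O(1).\label{o3}
\end{gather}
\end{lemma}

Lemmas \ref{Lbub} and \ref{Lorb} are proved in the Appendix.

\section{The first approximation}\label{approx}

Our parameters range over the rectangle
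$$
\cA=\{(\eta,\rho):\ |\eta|\le\Lambda^{-1/4},\ \ \Lambda^{-1}\le\rho\le\Lambda^{-1/4}\}.
$$
Given $(\eta,\rho)\in\cA$, we define $q$, and hence $\delta$ through \eqref{bubble}, by
$$
qS(\rho)=1+\eta .
$$
The change of parameters $(\eta,\rho)\mapsto(\delta,\rho)$ is a diffeomorphism onto its image. By \eqref{o3},
\begin{equation}\label{sizes}
\frac qh=\frac{1+o(1)}{2\Lambda},\qquad q=\frac{\pi+o(1)}{k\Lambda},\qquad \delta=\Big(\frac12+o(1)\Big)q^2 .
\end{equation}
Let $U_g=U_{\delta,\xi_g}$. The approximate solution $W$ and its error $E$ are
$$
W=1-\Psi,\qquad E=W^5-LW=W^5-1+\Psi_5,\qquad\text{where }\ \Psi_n=\sum_{g\in\Gamma}U_g^n,\quad\Psi=\Psi_1 .
$$
All these functions are symmetric. It is therefore enough to estimate them on the cell
$$
\Omega=\{x\in S^3:|x-\xi|\le|x-\xi_g|\text{ for all }g\},
$$
whose images under $\Gamma$ cover $S^3$. This cell contains $\{|x-\xi|\le h/4\}$. From now on $r=|x-\xi|$ and $\Psi'=\Psi-U_e$.

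\begin{lemma}\label{Lpt}
In $\Omega$ we have
\begin{equation}\label{p1}
0\le\Psi'\le C,\qquad |\Psi'-qS|\le Cqk^2(r+\delta).
\end{equation}
On the whole sphere we have $q\Psi\le C$, $|W|^n\le C(1+\Psi_n)$ for $n=3,4$, and
\begin{equation}\label{p2}
|W^4-1-\Psi_4|\le C(\Psi+\Psi_3),\qquad |E|\le C(\Psi+\Psi_3+|\eta|\Psi_4).
\end{equation}
\end{lemma}

\begin{proof}
If $x\in\Omega$ and $g\ne e$, then $|x-\xi_g|\ge D_g/2$. Consequently
\begin{equation}\label{p3}
U_g(x)\le\frac{2q}{D_g},\qquad \Big|U_g(x)-\frac q{D_g}\Big|\le\frac{2q(r+\delta)}{D_g^2}.
\end{equation}
Summing and using \eqref{o1} gives \eqref{p1}. The bounds for $q\Psi$ and $|W|^n$ follow, since $qU_e\le q^2/\delta\le C$.

In $\Omega$ write $W=V-U_e$, where $V=1-\Psi'$ is bounded. For $n=4,5$ we have $|V^n-1|+\sum_{g\ne e}U_g^n\le C\Psi'$. The binomial formula then gives
$$
|W^4-1-\Psi_4|\le C(U_e^3+U_e+\Psi'),\qquad |E|\le C(|V|U_e^4+U_e+\Psi').
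$$
Finally, $|V|\le|\eta|+Cqk^2(r+\delta)$ by \eqref{p1}, while $(r+\delta)U_e\le2q$ and $kq\le C$. Hence $|V|U_e^4\le|\eta|U_e^4+CU_e^3$.
\end{proof}

\begin{lemma}\label{Lnorm}
We have $\|\Psi\|_2\le C/\Lambda$ and $\int(\Psi_3+\Psi_4)\le Ck^{-2/3}$. Moreover,
$$
L^{-1}\Psi_4\le Cq\Psi\le C,\qquad L^{-1}(\Psi+\Psi_3)\le C\Lambda^{-1/3},\qquad \|L^{-1}E\|_\infty\le C\Lambda^{-1/4}.
$$
\end{lemma}

\begin{proof}
By \eqref{b2} and \eqref{sizes}, $\|\Psi\|_2\le Cmq\le C/\Lambda$, $\int\Psi_4\le Cmq^2\le C/k$ and $L^{-1}\Psi_4\le Cq\Psi$. Also $L^{-1}\Psi\le C\|\Psi\|_2$. The estimates for $\Psi_3$ follow from $\Psi_3\le\Psi_4^{2/3}\Psi^{1/3}$ and H\"older's inequality. The estimate for $E$ then follows from \eqref{p2}.
\end{proof}

\section{The expansion of the energy}\label{energy}

\begin{proposition}\label{Pen}
Uniformly for $(\eta,\rho)\in\cA$,
$$
J(W)=(m+1)\beta+\frac{4a\beta}\Lambda-\frac{4a\beta}{\Lambda^2}\Big[\Lambda\eta^2+\frac\sigma2\Lambda\rho^2+(a-1)\log\frac1\rho+O(1)\Big].
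$$
\end{proposition}

\begin{proof}
Put $A=\int\Psi=\int\Psi_5$ and $B=\sum_{g\ne g'}\int U_g^5U_{g'}$. Since $\int1=\int U_g^6=3\beta$,
$$
\int WLW=\int(1-\Psi)(1-\Psi_5)=3(m+1)\beta-2A+B .
$$
In $\Omega$, with the bounded function $V=1-\Psi'$ as before,
\begin{align*}
W^6&=U_e^6-6U_e^5V-6U_eV^5+V^6+O(U_e^2+U_e^4)\\
&=1-6\Psi+U_e^6-6U_e^5+6U_e^5\Psi'+O(\Psi^2+\Psi_4).
\end{align*}
The sum $\sum_{g\ne e}U_g^5(1+\Psi)$ is $O(\Psi^2)$ in $\Omega$, because $\Psi'$ is bounded there. Therefore
$$
W^6=1-6\Psi+\Psi_6-6\Psi_5+6\sum_{g\ne g'}U_g^5U_{g'}+O(\Psi^2+\Psi_4)
$$
in $\Omega$, and by symmetry on $S^3$. By Lemma \ref{Lnorm}, $\int W^6=3(m+1)\beta-12A+6B+O(\Lambda^{-2})$. Hence
$$
J(W)=(m+1)\beta+A-\tfrac12B+O(\Lambda^{-2}).
$$
We have $\delta/D_g\le C/k$ for $g\neq e$, so \eqref{b2} and \eqref{b3} give
$$
A-\tfrac12B=\frac{16\pi}3m\Big(q-\frac12q^2S\Big)+O(k^{-1})
=4a\beta\,\frac{1-\eta^2}{hS/2}+O(k^{-1}).
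$$
Write $hS/2=\Lambda(1+\varepsilon)$. By \eqref{o3}, both $\varepsilon$ and $\eta^2$ are $O(\Lambda^{-1/2})$. Thus
$$
\frac{1-\eta^2}{1+\varepsilon}=1-\eta^2-\varepsilon+O(\Lambda^{-1}).
$$
Inserting the value of $\Lambda\varepsilon$ from \eqref{o3} completes the proof.
\end{proof}

\section{Scheme of the proof}\label{scheme}

We regard $U_g$ as a function of $(\delta,\rho)$. Let $\partial_0=\delta\,\partial_\delta$ and $\partial_1=\delta\,\partial_\rho$, and define for $i=0,1$
$$
Z_{i,g}=\partial_iU_g,\qquad Z_i=\sum_gZ_{i,g}=-\partial_iW,\qquad \chi_i=\sum_gU_g^4Z_{i,g}.
$$
The functions $Z_i$ and $\chi_i$ are symmetric, and $LZ_{i,g}=5U_g^4Z_{i,g}$. Formula \eqref{bubble} gives
\begin{equation}\label{Zb}
|Z_{i,g}|+|\partial_jZ_{i,g}|\le CU_g .
\end{equation}
Take normal coordinates at $\xi$ whose first axis points along $\partial_\rho\xi$. In these coordinates complex conjugation is the map $(y_1,y_2,y_3)\mapsto(y_1,-y_2,-y_3)$. Moreover,
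\begin{equation}\label{resc}
\delta^{1/2}U_e(\exp_\xi\delta y)\to U_*(y),\qquad \delta^{1/2}Z_{i,e}(\exp_\xi\delta y)\to Y_i(y)
\end{equation}
locally uniformly, and these functions are bounded by $C(1+|y|)^{-1}$ for $|y|\le\pi/\delta$.

We look for a solution $u=W+\phi$ with $\phi\in\cC$. The first step is the following linear problem: given $f\in\cC$, find $\phi\in\cC$ and $c_0,c_1\in\R$ such that
\begin{equation}\label{lin}
\phi-5L^{-1}(W^4\phi)=f+c_0Z_0+c_1Z_1,\qquad \int\chi_0\phi=\int\chi_1\phi=0 .
\end{equation}

\begin{proposition}\label{Plin}
For large $k$, all $(\eta,\rho)\in\cA$ and all $f\in\cC$, problem \eqref{lin} has a unique solution $(\phi,c_0,c_1)$. Writing $\phi=Tf$, we have
$$
\|Tf\|_\infty+q^{-1}(|c_0|+|c_1|)\le C\|f\|_\infty .
$$
\end{proposition}

This is proved in Section \ref{linear}. In Section \ref{nonlinear} we use it to solve
\begin{equation}\label{nl}
L(W+\phi)-(W+\phi)^5=5(c_0\chi_0+c_1\chi_1),\qquad \int\chi_0\phi=\int\chi_1\phi=0 .
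\end{equation}

\begin{proposition}\label{Pnl}
For large $k$ and all $(\eta,\rho)\in\cA$, problem \eqref{nl} has a smooth symmetric solution $\phi$ with
$$
\|\phi\|_\infty+q^{-1}(|c_0|+|c_1|)\le C\Lambda^{-1/4},\qquad\|\phi\|_2\le C\Lambda^{-1}.
$$
The map $(\eta,\rho)\mapsto\phi$ is of class $C^1$ from $\cA$ to $H^2(S^3)$.
\end{proposition}

Define the reduced energy $F(\eta,\rho)=J(W+\phi)$.

\begin{lemma}\label{Lcrit}
For large $k$, if $(\eta,\rho)$ is an interior critical point of $F$, then $c_0=c_1=0$.
\end{lemma}

\begin{proof}
Differentiating the constraints in \eqref{nl} gives $\int\chi_i\,\partial_j\phi=-\int\phi\,\partial_j\chi_i$. Hence, for $j=0,1$,
$$
0=\partial_jF=5\sum_ic_i\int\chi_i(-Z_j+\partial_j\phi)=-5\sum_ic_i\Big(\int\chi_iZ_j+\int\phi\,\partial_j\chi_i\Big).
$$
By \eqref{Zb}, $|\int\phi\,\partial_j\chi_i|\le C\int\Psi_5\le Cmq$. By symmetry, \eqref{b3} and \eqref{resc},
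$$
\frac1m\int\chi_iZ_j=\int U_e^4Z_{i,e}Z_{j,e}+O(q^2S)=\int_{\R^3}U_*^4Y_iY_j+o(1).
$$
The limit matrix is diagonal and positive definite, so $c_0=c_1=0$.
\end{proof}

\begin{lemma}\label{Lred}
We have $F=J(W)+O(\Lambda^{-2})$ on $\cA$.
\end{lemma}

\begin{proof}
Testing \eqref{nl} with $\phi$ gives $\int\phi L\phi=\int\big((W+\phi)^5-W^5+E\big)\phi$. Together with $LW=W^5-E$, this yields
$$
F-J(W)=-\frac12\int E\phi+\frac12\int\big((W+\phi)^5-W^5\big)\phi-\frac16\int\big((W+\phi)^6-W^6-6W^5\phi\big).
$$
The last two integrands are $O((1+\Psi_4)\phi^2)$. By \eqref{p2} and Lemma \ref{Lnorm},
$$
|F-J(W)|\le C\Big(\|\Psi\|_2\|\phi\|_2+\|\phi\|_2^2+\int(\Psi_3+\Psi_4)\Big)\le C\Lambda^{-2}.\qedhere
$$
\end{proof}

The last ingredient, proved in Section \ref{nodal}, identifies the nodal set.

\begin{proposition}\label{Pnod}
Let $k$ be large, and suppose that $c_0=c_1=0$ at some $(\eta,\rho)\in\cA$. Then $0$ is a regular value of $u=W+\phi$, and $\{u\le0\}$ is a closed tubular neighbourhood of $K_\rho$.
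\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tau=\rho\sqrt\Lambda$. By Proposition \ref{Pen} and Lemma \ref{Lred}, there is a number $F_k$ independent of $(\eta,\rho)$ such that
$$
F=F_k-\frac{4a\beta}{\Lambda^2}\Big[\Lambda\eta^2+\frac\sigma2\tau^2-(a-1)\log\tau+O(1)\Big].
$$
Let $(\eta_k,\rho_k)$ be a maximum point of $F$ on $\cA$. Comparison with the point $\eta=0$, $\tau=1$ gives
$$
\Lambda\eta_k^2+\frac\sigma2\tau_k^2-(a-1)\log\tau_k\le C .
$$
Since $\sigma>0$ and $a\ge2$, it follows that $|\eta_k|\le C\Lambda^{-1/2}$ and $C^{-1}\le\tau_k\le C$. So the maximum point is interior when $k$ is large. By Lemma \ref{Lcrit}, $u_k=W+\phi$ solves \eqref{eq}.

Statement (i) follows from Proposition \ref{Pnod}, because the complement of a tubular neighbourhood of a link is connected. Statement (ii) follows from Proposition \ref{Pnl} and \eqref{sizes}. Statement (iii) follows from Proposition \ref{Pen} and Lemma \ref{Lred}.
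\end{proof}

\section{The linear problem: proof of Proposition \ref{Plin}}\label{linear}

We first prove the estimate. If it fails, then along a sequence $k\to\infty$ there are solutions of \eqref{lin} with
\begin{equation}\label{norm1}
\|\phi\|_\infty+q^{-1}(|c_0|+|c_1|)=1,\qquad\|f\|_\infty\to0 .
\end{equation}
We pass to subsequences freely. By \eqref{p2} and Lemma \ref{Lnorm}, uniformly on $S^3$,
\begin{equation}\label{dec}
\phi=v+\sum_g\psi_g+o(1),\qquad v=5L^{-1}\phi,\qquad \psi_g=5L^{-1}(U_g^4\phi)+\sum_ic_iZ_{i,g}.
\end{equation}
By \eqref{b2} and \eqref{Zb}, $|\psi_g|\le CqU_g$.

\medskip
\noindent\textbf{Step 1: $v\to0$ uniformly.} The functions $v$ are bounded in $C^1$, so they converge uniformly to some $v_\infty$. Since $\|q\Psi\|_2\to0$, \eqref{dec} shows that $\phi\to v_\infty$ in $L^2$. Hence $v_\infty=5L^{-1}v_\infty$, that is, $v_\infty\in\ker(L-5)$. By \eqref{orth}, $v_\infty$ is also orthogonal to this kernel. So $v_\infty=0$.

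\medskip
\noindent\textbf{Step 2: the limit at the scale of a bubble.} In $\Omega$ we have $\sum_{g\ne e}|\psi_g|\le Cq\Psi'\le Cq$. Thus
\begin{equation}\label{dec2}
\phi=\psi_e+o(1)\quad\text{uniformly in }\Omega,\qquad L\psi_e=5U_e^4\Big(\phi+\sum_ic_iZ_{i,e}\Big).
\end{equation}
The rescaled functions $\psi_e(\exp_\xi\delta y)$ are bounded by $C(1+|y|)^{-1}$. By elliptic estimates they converge locally uniformly to some $\psi$. Since $h/\delta\to\infty$, the functions $\phi(\exp_\xi\delta y)$ have the same limit. With $\tilde c_i=\lim\delta^{-1/2}c_i$, we obtain
$$
-\tfrac43\Delta\psi-5U_*^4\psi=5U_*^4(\tilde c_0Y_0+\tilde c_1Y_1)\quad\text{in }\R^3,\qquad|\psi|\le C(1+|y|)^{-1}.
$$
Gradient estimates give $|\nabla\psi|\le C(1+|y|)^{-2}$, so $\psi\in D^{1,2}(\R^3)$. Testing with $Y_0$ and $Y_1$ gives $\tilde c_0=\tilde c_1=0$. Therefore $\psi$ is a combination of $Y_0,\dots,Y_3$. It is invariant under $(y_1,y_2,y_3)\mapsto(y_1,-y_2,-y_3)$, so only $Y_0$ and $Y_1$ occur.

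By symmetry, the constraints in \eqref{lin} read $\int U_e^4Z_{i,e}\phi=0$. By dominated convergence they become $\int_{\R^3}U_*^4Y_i\psi=0$ for $i=0,1$. Hence $\psi=0$.

The decay bound now implies that $\psi_e\to0$ uniformly. By \eqref{dec2} and symmetry, $\|\phi\|_\infty\to0$. Since also $q^{-1}c_i\to0$, this contradicts \eqref{norm1}.

\medskip
\noindent\textbf{Step 3: existence.} The operator
$$
(\phi,c_0,c_1)\mapsto\Big(\phi-5L^{-1}(W^4\phi)-\sum_ic_iZ_i,\ \int\chi_0\phi,\ \int\chi_1\phi\Big)
$$
is a compact perturbation of the identity of $\cC\times\R^2$. It is injective by the estimate just proved, and hence it is bijective. \qed

\section{The nonlinear problem: proof of Proposition \ref{Pnl}}\label{nonlinear}

Let $\cN(\phi)=(W+\phi)^5-W^5-5W^4\phi$. Since $LZ_i=5\chi_i$, problem \eqref{nl} is equivalent to
\begin{equation}\label{fix}
\phi=TL^{-1}\big(E+\cN(\phi)\big).
\end{equation}
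If $\|\phi_1\|_\infty,\|\phi_2\|_\infty\le\varepsilon\le1$, then $|\cN(\phi_1)-\cN(\phi_2)|\le C\varepsilon(1+\Psi_3)|\phi_1-\phi_2|$. By Lemma \ref{Lnorm}, $L^{-1}(1+\Psi_3)\le C$ and $\|L^{-1}E\|_\infty\le C\Lambda^{-1/4}$. So, for a fixed small $\varepsilon$ and large $k$, the right-hand side of \eqref{fix} is a contraction of the ball of radius $\varepsilon$ in $\cC$. Its fixed point satisfies the first estimate of the proposition, by Proposition \ref{Plin}, and it is smooth by elliptic regularity.

Next we prove the $L^2$ estimate. We have
$$
(L-5)\phi=\mathcal R:=5(W^4-1)\phi+E+\cN(\phi)+5\sum_ic_i\chi_i .
$$
By Lemmas \ref{Lpt} and \ref{Lnorm},
$$
\|\mathcal R\|_1\le C\int\big(\Psi+\Psi_3+\Psi_4+\phi^2+q\Psi_5\big)\le C\Lambda^{-1}+C\|\phi\|_\infty\|\phi\|_2 .
$$
By \eqref{orth} there is $\psi$ with $(L-5)\psi=\phi$ and $\|\psi\|_\infty\le C\|\psi\|_{H^2}\le C\|\phi\|_2$. Then
$$
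\|\phi\|_2^2=\int\mathcal R\psi\le C\|\mathcal R\|_1\|\phi\|_2 .
$$
Since $\|\phi\|_\infty\to0$, we conclude that $\|\phi\|_2\le C\Lambda^{-1}$.

Finally, fix $k$. The triple $(\phi,c_0,c_1)$ is a zero of the map
$$
(\phi,c_0,c_1)\mapsto\Big(W+\phi-L^{-1}(W+\phi)^5-\sum_ic_iZ_i,\ \int\chi_0\phi,\ \int\chi_1\phi\Big)\in\cC\times\R^2,
$$
which is smooth in its arguments and in $(\eta,\rho)$. Its derivative in $(\phi,c_0,c_1)$ is a compact perturbation of the identity. If $(\psi,d_0,d_1)$ lies in the kernel of this derivative, Proposition \ref{Plin} gives
$$
\|\psi\|_\infty+q^{-1}(|d_0|+|d_1|)\le C\big\|L^{-1}\big(((W+\phi)^4-W^4)\psi\big)\big\|_\infty\le C\|\phi\|_\infty\|\psi\|_\infty .
$$
So the kernel is trivial. By the implicit function theorem and the uniqueness of the fixed point, $(\phi,c_0,c_1)$ is a $C^1$ function of $(\eta,\rho)$ with values in $\cC\times\R^2$. The equation then gives the same regularity with values in $H^2$. \qed

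\section{The nodal set: proof of Proposition \ref{Pnod}}\label{nodal}

In this section $u=1-\Psi+\phi$ solves \eqref{eq}. At distances of order $h$ from the centres, $u$ has size $1/\Lambda$, so the bound for $\|\phi\|_\infty$ does not determine its sign. We obtain a sharper expansion from the balance of the scale parameter.

\begin{lemma}\label{Lsharp}
On $S^3$ we have $\ |u-(qS-\Psi)|\le C(q+r+q\Psi)$.
\end{lemma}

\begin{proof}
Let $M=L(1+\phi)=u^5+\Psi_5$ and $B_g=\{|x-\xi_g|<q\}$. These balls are disjoint and $B_e\subset\Omega$, because $q=o(h)$. We have $U_g\ge1/2$ in $B_g$ and $U_g\le1$ outside $B_g$. In $\Omega$, \eqref{p1} gives $u=-U_e+O(1)$, so $|M|\le C(1+U_e^4)$ there. We can therefore write
$$
M=M_*+\sum_gM_g,\qquad M_g=M\mathbf 1_{B_g},\qquad |M_*|\le C,\qquad|M_g|\le CU_g^4 .
$$
The function $\Theta=L^{-1}M_*$ is bounded in $C^1$, and $|L^{-1}M_g|\le CqU_g$ by \eqref{b2}. Hence
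$$
u=\Theta-\Psi+O(q\Psi)=\Theta(\xi)-\Psi+O(r+q\Psi).
$$
It remains to prove that $\Theta(\xi)=qS+O(q)$.

Write $U=U_e$ and $Z=Z_{0,e}$. Since $LZ=5U^4Z$,
\begin{equation}\label{test}
5\int U^4Z(1+\phi)=\int M_*Z+\int M_eZ+\sum_{g\ne e}\int M_gZ .
\end{equation}
On the left-hand side we may integrate over $B_e$ only, at the cost of an error $O(\int_{r>q}U^5)=O(q^3)$. By \eqref{b1} and \eqref{green},
$$
\int M_*Z=\frac{8\pi}3q\,\Theta(\xi)+O(q\delta).
$$
Since $|Z|\le Cq/r$, the last sum in \eqref{test} is bounded by
$$
Cq\sum_{g\ne e}L^{-1}(U_g^4)(\xi)\le Cq^2\Psi'(\xi)\le Cq^2 .
$$
In $B_e$ we have $M=5U^4(1+\phi-\Psi')+O(U^3)$, and $\int U^3|Z|\le Cq^2$. The terms containing $1+\phi$ thus cancel in \eqref{test}, and we are left with
$$
\frac{8\pi}3q\,\Theta(\xi)=5\int_{B_e}U^4Z\,\Psi'+O(q^2).
$$
By \eqref{p1}, replacing $\Psi'$ by $qS$ in this integral costs at most
$$
Cqk^2\int U^5(r+\delta)\le Cq^2k^2\int U^4\le Cq^2 .
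$$
Finally, $5\int U^4Z=\int LZ=\int Z=\frac{8\pi}3q+O(q\delta)$ by \eqref{b1}. Therefore $\frac{8\pi}3q\,(\Theta(\xi)-qS)=O(q^2)$, as claimed.
\end{proof}

\noindent\textbf{Step 1: $u$ is positive away from the centres.} Let $x\in\Omega$ with $r\ge h$. By \eqref{o1} there are at most $Cr/h$ elements $g$ with $D_g\le2r$, and for each of them $|x-\xi_g|^{-1}\le r^{-1}$. For the other elements, $|x-\xi_g|^{-1}\le D_g^{-1}+2rD_g^{-2}$. Using \eqref{o1} again, we get
$$
\frac{\Psi(x)}q\le S-\sum_{0<D_g\le2r}\frac1{D_g}+\frac Ch .
$$
By \eqref{o2},
\begin{equation}\label{out}
qS-\Psi(x)\ge\frac qh\Big(2\log\frac rh-C\Big).
\end{equation}
If $r\ge k^{-1/2}$, then \eqref{out} and \eqref{sizes} give
$$
u=(qS-\Psi)-\eta+\phi\ge\frac qh(\Lambda-C)-o(1)=\frac12-o(1).
$$
If $h\le r\le k^{-1/2}$, the error in Lemma \ref{Lsharp} is $o(q/h)$, so $\frac hqu\ge2\log\frac rh-C$. Hence there is a constant $R\ge2$, independent of $k$, such that
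\begin{equation}\label{pos}
u(x)>0\qquad\text{whenever }\ \min_g|x-\xi_g|\ge Rh/2 .
\end{equation}

\medskip
\noindent\textbf{Step 2: coordinates around the link.} For $\zeta\in\C$ let
$$
x_\zeta=\big(\sqrt{1-|\rho+h\zeta|^2},\ \rho+h\zeta\big).
$$
We claim that $(\gamma,\zeta)\mapsto\gamma x_\zeta$ embeds $H\times\{|\zeta|\le R\}$ in $S^3$. It is an immersion, because the orbits of $H$ are transverse to the hemisphere $\{z\in\R,\ z>0\}$. If $\gamma x_\zeta=x_{\zeta'}$, then $\gamma_1=1$, $\gamma_2^a=1$ and $\gamma_2(\rho+h\zeta)=\rho+h\zeta'$. Since $h=o(\rho)$, this forces $\gamma_2=1$, which proves the claim. The image $\mathcal T$ is a $\Gamma$-invariant tubular neighbourhood of $K_\rho$.

Set
$$
X(s,\zeta)=(e^{ihs},e^{ibhs/a})\,x_\zeta,\qquad s\in\R .
$$
Then $X(j,0)=\xi_{g_{j,0}}$, and every point of $\mathcal T$ is a $\Gamma$-translate of a point $X(s,\zeta)$ with $|s|\le\frac12$ and $|\zeta|\le R$. Since $\rho\to0$, the pull-back of the round metric by $X$, divided by $h^2$, converges smoothly on compact sets to $ds^2+|d\zeta|^2$. Likewise,
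\begin{equation}\label{dist}
h^{-1}|X(s,\zeta)-X(j,0)|\to|(s-j,\zeta)| .
\end{equation}
A point $x=(z,w)$ with $|x-\xi|<Rh/2$ equals $X(s,\zeta)$, where $hs=\arg z=O(Rh)$ and
$$
h|\zeta|\le|w-\rho|+\rho h|s|<Rh .
$$
So \eqref{pos} shows that $u>0$ outside the interior of $\mathcal T$.

\medskip
\noindent\textbf{Step 3: the limit profile.} Let $\tilde u=\frac hq\,u\circ X$. We claim that $\tilde u\to-P$ in $C^1_{\rm loc}$ away from the points $(j,0)$, $j\in\mathbb Z$, where
$$
P(s,\zeta)=\frac1{|(s,\zeta)|}+\sum_{j\in\mathbb Z\setminus\{0\}}\Big(\frac1{|(s-j,\zeta)|}-\frac1{|j|}\Big).
$$
Fix a compact set which avoids these points. On it we have $r\le C'h$, with $C'$ depending on the set. Write
$$
\frac hq(\Psi-qS)=\frac hqU_e+\sum_{g\ne e}h\Big(\frac{U_g}q-\frac1{D_g}\Big).
$$
Let $t\ge2C'$. If $D_g\ge th$, then $|x-\xi_g|\ge D_g/2$, so \eqref{p3} holds. By \eqref{o1}, these terms contribute at most $C(C'+1)/t$ in total. For fixed $t$ and large $k$, Lemma \ref{Lorb} shows that the remaining terms have $g=g_{j,0}$ with $j$ bounded. By \eqref{dist} and $\delta=o(h)$, each of them converges to the corresponding term of $P$. Letting $t\to\infty$, we obtain $\frac hq(\Psi-qS)\circ X\to P$ uniformly on the compact set.

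In particular $\Psi$ and $u$ are bounded there, and the error in Lemma \ref{Lsharp} is $o(q/h)$. Thus $\tilde u\to-P$ uniformly. In the rescaled metric, $\tilde u$ solves $-\frac43\Delta\tilde u=h^2(u^4-1)\tilde u$. Elliptic estimates then give the convergence in $C^1$.

\medskip
\noindent\textbf{Step 4: conclusion.} For $0<|s|\le\frac12$,
$$
P(s,0)=\frac1{|s|}+\sum_{j\ge1}\Big(\frac1{j-s}+\frac1{j+s}-\frac2j\Big)\ge2,
$$
and $P\to+\infty$ at the origin. So there is $R_0\in(0,R)$ such that $P\ge1$ for $|s|\le\frac12$ and $|\zeta|\le R_0$.

We claim that $\tilde u<0$ on this cylinder. If $r\le\varepsilon h$ with $\varepsilon\le\frac14$, then Lemma \ref{Lsharp} and \eqref{p1} give
$$
\frac hqu\le-\frac hq(1-Cq)U_e+Ck(r+\delta)+o(1)\le-\frac1{2\varepsilon}+C\varepsilon+o(1).
$$
This is negative for a fixed small $\varepsilon$. On the rest of the cylinder the claim follows from Step 3.

For $\zeta\neq0$,
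$$
\frac{\partial P}{\partial|\zeta|}=-|\zeta|\sum_{j\in\mathbb Z}|(s-j,\zeta)|^{-3}<0 .
$$
By Step 3, $\partial\tilde u/\partial|\zeta|>0$ for $|s|\le\frac12$ and $R_0\le|\zeta|\le R$. By Step 2, $\tilde u>0$ when $|\zeta|=R$. So $\tilde u$ vanishes exactly once on each radius, and it does so transversally.

By symmetry and the implicit function theorem, there is a smooth function $\varrho:H\times S^1\to(R_0,R)$ such that
$$
\{u\le0\}=\{\gamma x_{te^{i\theta}}:\ \gamma\in H,\ \theta\in\R,\ 0\le t\le\varrho(\gamma,e^{i\theta})\},
$$
and $\nabla u\ne0$ on $\{u=0\}$. This set is a closed tubular neighbourhood of $K_\rho$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lbub}]
The first estimate in \eqref{b1} follows from $r\le(\delta^2+r^2)^{1/2}\le r+\delta$. The second follows from the first and from
$$
\delta\partial_\delta U=U\Big(\frac12+\frac{\delta^2}{2(4+\delta^2)}-\frac{\delta^2}{\delta^2+r^2}\Big).
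$$
We have $\int U^5=\int LU=\int U$, and the value of this integral follows from \eqref{b1} and $\int r^{-1}=16\pi/3$. The bounds for $\|U\|_2$ and $\int U^4$ follow from $U\le 2q/(r+\delta)$ and $\delta\le q^2\le3\delta$.

To bound $L^{-1}(U^4)(x)$, put $\lambda=r+\delta$. The region $|y-x|\ge\lambda/4$ contributes at most $C\lambda^{-1}\int U^4\le Cq^2/\lambda$. In the complementary region $U(y)\le Cq/\lambda$, so it contributes at most $Cq^4/\lambda^2\le Cq^2/\lambda$. Since $q/\lambda\le U(x)$, this proves \eqref{b2}.

For \eqref{b3}, let $r'=|x-\xi'|$. By \eqref{green} and \eqref{b1},
$$
\int U^5U_{\delta,\xi'}=\frac{16\pi}3q\,U(\xi')+O\Big(q\delta\int\frac{U^5}{r'^2}\Big),\qquad U(\xi')=\frac qD\big(1+O(\delta/D)\big).
$$
Splitting the last integral at $r'=D/2$, we bound it by $Cq/D^2+Cq^5/D^4\le Cq/D^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lorb}]
We have $D_{g_{j,l}}=d_l(jh)$, where for $|\alpha|\le\pi$
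$$
d_l(\alpha)^2=4(1-\rho^2)\sin^2\frac\alpha2+4\rho^2\sin^2\frac{b\alpha+2\pi l}{2a}.
$$
Since $\rho$ is small, $d_l(\alpha)\ge|\alpha|/2$ for every $l$. If $l\ne0$ and $|b\alpha|\le\pi$, the last sine is at least $\sin\frac\pi{2a}$. Hence
\begin{equation}\label{dl}
d_l(\alpha)\ge(|\alpha|+\rho)/C\qquad(l\ne0,\ |\alpha|\le\pi).
\end{equation}
As $h=o(\rho)$, these inequalities give the lower bounds for $D_g$ and the counting estimate in \eqref{o1}. The second estimate in \eqref{o1} follows by summing over dyadic shells. Also $d_0(\alpha)\le|\alpha|$, so the sum in \eqref{o2} is at least $\frac2h\sum_{1\le j\le t/h}\frac1j\ge\frac2h\log\frac th$.

It remains to prove \eqref{o3}. Put $\ell=(1-\sigma\rho^2)^{1/2}$. Then $d_0(\alpha)^2=\ell^2\alpha^2+O(\alpha^4)$, so $d_0(\alpha)^{-1}=(\ell|\alpha|)^{-1}+O(1)$. Since $\Lambda\rho^4\le1$, we obtain
$$
\frac h2\sum_{j\ne0}\frac1{d_0(jh)}=\frac\Lambda\ell+O(1)=\Lambda+\frac\sigma2\Lambda\rho^2+O(1).
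$$
For $l\ne0$ we have $d_l(\alpha)=|\alpha|+O(|\alpha|^3+\rho)$. By \eqref{dl},
$$
\frac1{d_l(\alpha)}=\frac1{|\alpha|+\rho}+O\Big(1+\frac\rho{(|\alpha|+\rho)^2}\Big).
$$
Since $h\le\rho$, comparison with the corresponding integrals gives
$$
\frac h2\sum_j\frac1{d_l(jh)}=\log\frac1\rho+O(1).
$$
Adding the contributions of $l=0,\dots,a-1$ proves \eqref{o3}.
\end{proof}

\end{document}
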